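# Projections of recognizable languages over a monad: a proof without distributive laws

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bojańczyk, Klin and Salamanca proved that, for a weakly epi-cartesian monad on sets, recognizable languages are closed under direct images along surjective letter-to-letter homomorphisms. Their proof constructs a distributive law over the nonempty powerset monad. We give a proof of less than a page, directly from the definitions. It uses two of their three hypotheses, once each, and does not use the third. The resulting theorem also covers Mal'cev theories, lattices and the reader monad, which previously needed three separate arguments.

## 1. The theorem and previous work

Let $(T,\eta,\mu)$ be a monad on the category of sets, not necessarily finitary. As in [BKS], we assume the axiom of choice, so $T$ preserves surjections.

An *algebra* is a set $A$ with a map $\alpha:TA\to A$ such that $\alpha\circ\eta=\mathrm{id}$ and $\alpha\circ\mu=\alpha\circ T\alpha$. A *homomorphism* from the free algebra $(T\Sigma,\mu)$ to $(A,\alpha)$ is a map $h$ with $h\circ\mu=\alpha\circ Th$. For example, each $f:\Sigma\to\Gamma$ gives a *letter-to-letter* homomorphism $Tf:T\Sigma\to T\Gamma$.

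A language $L\subseteq T\Sigma$ is *recognized by* $A$ if $L=h^{-1}[S]$ for a homomorphism $h:T\Sigma\to A$ and a set $S\subseteq A$. It is *recognizable* if it is recognized by a finite algebra.

A commuting square of sets is a *weak pullback* if its comparison map to the pullback is surjective. The monad is *weakly epi-cartesian* if

1. $T$ preserves weak pullbacks;
2. the naturality squares of $\mu$ at surjections are weak pullbacks;
3. the naturality squares of $\eta$ at surjections are weak pullbacks.

**Theorem** (Bojańczyk, Klin and Salamanca [BKS, Theorem 16]). *If $T$ is weakly epi-cartesian, $f:\Sigma\to\Gamma$ is a surjection of finite alphabets, and $L\subseteq T\Sigma$ is recognizable, then $Tf[L]$ is recognizable.*

We need only the following special cases of conditions 1 and 2.

**(P)** Let $g_1:X_1\to Z$ and $g_2:X_2\to Z$ be surjections, and let $R=\{(x_1,x_2):g_1(x_1)=g_2(x_2)\}$, with projections $\pi_1,\pi_2$. If $Tg_1(t_1)=Tg_2(t_2)$, then some $p\in TR$ satisfies $T\pi_1(p)=t_1$ and $T\pi_2(p)=t_2$.

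**(M$_f$)** If $s\in T\Sigma$ and $u\in TT\Gamma$ satisfy $Tf(s)=\mu(u)$, then some $w\in TT\Sigma$ satisfies $\mu(w)=s$ and $TTf(w)=u$.

**Theorem 1.** *Let $f:\Sigma\to\Gamma$ be a surjection, and assume (P) and (M$_f$). If $L\subseteq T\Sigma$ is recognized by an algebra $A$, then $Tf[L]$ is recognized by an algebra whose elements are nonempty subsets of $A$.*

Taking $A$ finite gives the theorem of [BKS] in full, with the same size bound $2^{|A|}-1$.

### Previous work

The powerset construction is classical for words. It has also been carried out for countable linear orders [CCP] and infinite trees [Bl]. It was proposed for arbitrary monads in [B15], but [BKS] showed that some hypothesis is necessary.

The only proof of the general theorem that I know is the one in [BKS, §5.3]. It has four stages.

1. It quotes Jacobs's distributive law of a weak-pullback-preserving functor over the powerset monad [J].
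2. It verifies two further axioms, to obtain a distributive law of the monad $T$ over the nonempty powerset monad $\mathcal P^+$.
3. It uses Beck's lifting [Be] to make $\mathcal P^+A$ an algebra.
4. It proves that the natural map $k:T\Gamma\to\mathcal P^+A$ is a homomorphism. This needs a monotonicity property of the law, a lemma on inverse images, and a further diagram chase.

Related distributive laws arise from Barr's extension of functors to relations [Ba]. Garner [Ga] showed that dropping the condition on $\eta$ in that setting still gives a *weak* distributive law.

### What is new

The proof in Section 2 replaces all four stages by one element chase. It keeps the map $k$ of [BKS], but puts an algebra structure only on the *image* of $k$. The structure is defined by the equation saying that $k$ is a homomorphism. Once this is shown to be well defined, the algebra laws are inherited from $T\Gamma$.

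That last step is the usual quotient by a congruence, in the form of Bojańczyk's "compositional functions" [B20]. We include its two-line verification, so the proof cites no result. We neither need nor reprove the distributive law that [BKS] obtain as a by-product.

Sections 3–5 are supplements, and the proof does not depend on them. They show that Theorem 1 contains three more results of [BKS], that its hypotheses are exactly what the construction requires, and that for finitary monads the closure property follows from (M$_f$) alone.

## 2. Proof of Theorem 1

Write $\varphi=Tf$, and let $L=h^{-1}[S]$ for a homomorphism $h:T\Sigma\to(A,\alpha)$. For $t\in T\Gamma$ put
$$
k(t)=\{h(s): s\in T\Sigma,\ \varphi(s)=t\},
$$
and let $B$ be the image of $k$. The sets $k(t)$ are nonempty because $\varphi$ is surjective. We have $t\in\varphi[L]$ if and only if $k(t)$ meets $S$. So it suffices to make $B$ an algebra for which $k:T\Gamma\to B$ is a homomorphism.

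**Claim.** *If $u,v\in TT\Gamma$ and $Tk(u)=Tk(v)$, then $k(\mu(u))=k(\mu(v))$.*

Take any $s$ with $\varphi(s)=\mu(u)$. By symmetry, it suffices to find $s'$ with $\varphi(s')=\mu(v)$ and $h(s')=h(s)$.

*Lift.* By (M$_f$), there is $w\in TT\Sigma$ with $\mu(w)=s$ and $T\varphi(w)=u$.

*Align.* The maps $k\circ\varphi$ and $k$ are onto $B$, and $T(k\circ\varphi)(w)=Tk(u)=Tk(v)$. By (P), there is $p\in TR$ with $T\pi_1(p)=w$ and $T\pi_2(p)=v$, where
$$
R=\{(x,y)\in T\Sigma\times T\Gamma: k(\varphi(x))=k(y)\}.
$$

*Replace.* For $(x,y)\in R$ we have $h(x)\in k(\varphi(x))=k(y)$. So we can choose $c(x,y)\in T\Sigma$ with $\varphi(c(x,y))=y$ and $h(c(x,y))=h(x)$. Put $s'=\mu(Tc(p))$. Since $\varphi$ and $h$ are homomorphisms,
$$
\begin{aligned}
\varphi(s')&=\mu\big(T(\varphi\circ c)(p)\big)=\mu\big(T\pi_2(p)\big)=\mu(v),\\
h(s')&=\alpha\big(T(h\circ c)(p)\big)=\alpha\big(T(h\circ\pi_1)(p)\big)=\alpha\big(Th(w)\big)=h(s).
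\end{aligned}
$$
This proves the claim.

Since $Tk$ is surjective, the claim gives a unique map $\beta:TB\to B$ with $\beta\circ Tk=k\circ\mu$. This is the homomorphism equation for $k$. Together with naturality and the monad laws, it yields
$$
\begin{aligned}
\beta\circ\eta\circ k&=\beta\circ Tk\circ\eta=k\circ\mu\circ\eta=k,\\
\beta\circ\mu\circ TTk&=k\circ\mu\circ\mu=k\circ\mu\circ T\mu=\beta\circ T(k\circ\mu)=\beta\circ T\beta\circ TTk.
\end{aligned}
$$
Cancelling the surjections $k$ and $TTk$ shows that $(B,\beta)$ is an algebra. ∎

**Remark.** Surjectivity of $f$ served only to make (P) applicable and the sets $k(t)$ nonempty. If $T$ preserves all weak pullbacks, the same proof works for every $f$ satisfying (M$_f$), with $\varnothing$ allowed in $B$. This gives the non-surjective variant stated at the end of [BKS, §8.2].

## 3. Three more cases of Theorem 1

Restricting to the image of $k$ makes the construction more widely applicable. For example, the nonempty subsets of a nontrivial group do not form a group under the elementwise product. But for the free group monad the sets $k(t)$ are the cosets of $h[\ker\varphi]$ in the image of $h$, and these do.

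In [BKS], closure is proved separately for Mal'cev theories (§4.2, by congruences), for lattices (§6.2, by filters and ideals), and for the reader monad (§6.1, by compactness). All three cases follow from Theorem 1.

**Proposition 2.** *The following monads satisfy (P), and satisfy (M$_f$) for every surjection $f$ of finite sets:*

- (a) *the monad of any equational theory with a term $m$ such that $m(x,y,y)=x=m(y,y,x)$;*
- (b) *the free lattice monad;*
- (c) *the reader monad $TX=X^\omega$, whose multiplication takes the diagonal of a matrix.*

*Proof.* In checking (M$_f$), write $t=Tf(s)=\mu(u)$. Both $\mu$ and $TTf$ are homomorphisms from the free algebra $T(T\Sigma)$, so they preserve term operations.

(a) Let $\sigma$ be a section of $f$, and put
$$
w=m\big(\eta(s),\ \eta(T\sigma(t)),\ TT\sigma(u)\big).
$$
Then $\mu(w)=m(s,T\sigma(t),T\sigma(t))=s$ and $TTf(w)=m(\eta(t),\eta(t),u)=u$. This is the standard Mal'cev argument for squares of split surjections; compare [Bo].

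Property (P) is due to Gumm [Gu, Theorem 8] and has a similar proof. Take sections $\sigma_i$ of $g_i$, let $z=Tg_1(t_1)=Tg_2(t_2)$, and put
$$
p=m\big(T\langle \mathrm{id},\sigma_2g_1\rangle(t_1),\ T\langle\sigma_1,\sigma_2\rangle(z),\ T\langle\sigma_1g_2,\mathrm{id}\rangle(t_2)\big)\in TR.
$$
Its projections are $m(t_1,T\sigma_1(z),T\sigma_1(z))=t_1$ and $m(T\sigma_2(z),T\sigma_2(z),t_2)=t_2$.

(b) Gumm and Freese [GF] proved that the free lattice functor weakly preserves pullbacks of surjections, which is (P).

For (M$_f$), define homomorphisms $\ell,r:T\Gamma\to T\Sigma$ as in [GF] and [BKS]: they send a letter $y$ to the meet and the join of $f^{-1}(y)$, respectively. Both are sections of $Tf$. Moreover, $\ell(Tf(x))\le x\le r(Tf(x))$ for all $x\in T\Sigma$, since this holds for letters and lattice terms are monotone. Put
$$
w=T\ell(u)\vee\big(\eta(s)\wedge Tr(u)\big).
$$
Then $\mu(w)=\ell(t)\vee(s\wedge r(t))=s$ and $TTf(w)=u\vee(\eta(t)\wedge u)=u$.

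(c) For (P), pair the two sequences coordinatewise. For (M$_f$), the matrix $u$ has diagonal $Tf(s)$. Put $s$ on the diagonal of $w$, and choose arbitrary preimages of the other entries of $u$. ∎

## 4. The construction needs exactly these hypotheses

In this section, alphabets and algebras may be infinite.

**Theorem 3.** *For a monad $T$ on sets, the following are equivalent.*

- (i) *(P) holds, and (M$_f$) holds for every surjection $f$.*
- (ii) *For every surjection $g:X\to Y$ and every homomorphism $h:TX\to A$, the map $k(t)=h[(Tg)^{-1}(t)]$ is a homomorphism from $TY$ onto some algebra structure on its image.*

*Proof.* Section 2 proves that (i) implies (ii). Assume (ii). We twice use the fact that homomorphisms from a free algebra are equal if they agree on its generators.

*Proof of (M$_f$).* Apply (ii) with $g=Tf$ and $h=\mu:TT\Sigma\to T\Sigma$. Then
$$
k(u)=\{\mu(w):TTf(w)=u\}\subseteq (Tf)^{-1}(\mu(u))\qquad(u\in TT\Gamma),
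$$
and (M$_f$) says that this inclusion is always an equality. It is an equality for $u=\eta(t)$ and for $u=T\eta(t)$, where $t\in T\Gamma$: given $s$ with $Tf(s)=t$, take $w=\eta(s)$ or $w=T\eta(s)$, respectively. Hence the homomorphisms $k$ and $k\circ T\eta\circ\mu$ agree on the generators $\eta(t)$ of $T(T\Gamma)$. So for every $u$,
$$
k(u)=k\big(T\eta(\mu(u))\big)=(Tf)^{-1}(\mu(u)).
$$

*Proof of (P).* Apply (ii) with the surjection $g=\pi_2:R\to X_2$ and $h=T\pi_1$. Then
$$
k(t)=\{T\pi_1(p):T\pi_2(p)=t\},
$$
and we must show that $t_1\in k(t_2)$.

If $g_2(x)=g_2(x')$, swapping $x$ and $x'$ in the second coordinate is a permutation of $R$ that fixes first coordinates. Applying $T$ to it shows that $k(\eta(x))=k(\eta(x'))$. Therefore $k=k\circ T(\sigma g_2)$ for any section $\sigma$ of $g_2$.

The element $T\langle\mathrm{id},\sigma g_1\rangle(t_1)$ of $TR$ has projections $t_1$ and $T(\sigma g_1)(t_1)=T(\sigma g_2)(t_2)$. Thus $t_1\in k(T(\sigma g_2)(t_2))=k(t_2)$. ∎

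Theorem 3 characterizes when this construction works. The closure property itself can hold for other reasons; see [BKS, §6.4].

## 5. For finitary monads, one hypothesis suffices

When all operations are finitary, we can replace one subterm at a time and omit the alignment step.

**Theorem 4.** *Let $T$ be presented by finitary operations and equations. Let $f:\Sigma\to\Gamma$ be any map of finite alphabets satisfying (M$_f$). If $L\subseteq T\Sigma$ is recognizable, then so is $K=Tf[L]$.*

*Proof.* Keep $\varphi,h,k$ from Section 2, with $A$ finite. For $t\in T\Gamma$, let $e_t:\Gamma\sqcup\{*\}\to T\Gamma$ extend $\eta$ by $*\mapsto t$. For a context $C\in T(\Gamma\sqcup\{*\})$, put $C[t]=\mu(Te_t(C))$. Write $t\approx t'$ if
$$
C[t]\in K\iff C[t']\in K\qquad\text{for every context }C.
$$
This is the usual syntactic congruence. It is compatible with each operation in each argument, and so is a congruence because arities are finite. Taking $C=*$ shows that $T\Gamma/{\approx}$ recognizes $K$.

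We show that $t\approx t'$ whenever $k(t)=k(t')$ and $t,t'\notin\eta[\Gamma]$. This bounds the number of classes by $|\Gamma|+2^{|A|}$.

Let $r:T\Gamma\to T\Gamma$ be the function that sends $t$ to $t'$ and fixes everything else. Since $t\notin\eta[\Gamma]$, we have $r\circ e_t=e_{t'}$. Since $k\circ r=k$, we can choose a function $c:T\Sigma\to T\Sigma$ with $\varphi\circ c=r\circ\varphi$ and $h\circ c=h$.

Suppose $C[t]=\varphi(s)$ with $s\in L$. By (M$_f$), there is $w$ with $\mu(w)=s$ and $T\varphi(w)=Te_t(C)$. For $s'=\mu(Tc(w))$ we get
$$
\varphi(s')=\mu\big(Tr(T\varphi(w))\big)=C[t'],\qquad h(s')=\alpha(Th(w))=h(s).
$$
So $C[t']\in K$. The converse implication is symmetric. ∎

**An apparent conflict.** The arXiv version of [BKS] considers the theory $q(x,x,y)=o(y)=q(y,x,x)$, in different notation. It states without proof that $\mu$ is weakly cartesian for this theory (Monad 12), and shows in §7.3 that closure fails. Together these would contradict Theorem 4. The first statement is incorrect, as follows.

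Orient both equations towards $o(y)$. The rules terminate and agree on their only overlap $q(x,x,x)$, so normal forms are unique. Let $f:\{a,b,c\}\to\{a,d\}$ fix $a$ and send $b,c$ to $d$. Writing $[t]$ for a term regarded as a generator, take
$$
s=q(a,b,c),\qquad u=q\big([o(d)],\,o([d]),\,[a]\big).
$$
Then $Tf(s)=o(a)=\mu(u)$. The term $s$ is a normal form, and the result of every rewriting step contains $o$, so $s$ is equivalent to no other term. Hence the only $w$ with $\mu(w)=s$ are $[s]$ and $q([a],[b],[c])$. Their images under $TTf$ have normal forms $[o(a)]$ and $o([a])$, both different from the normal form $u$. So (M$_f$) fails.
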